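\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\sO}{\mathcal{O}}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Jac}{Jac}

\title{Quartic surfaces, plane sextics \\ and volume preserving maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Ducat's classification of the log Calabi--Yau pairs $(\PP^3,\Delta)$ of coregularity at most one. It makes no use of the classification of singular quartic surfaces. We project from any singular point of $\Delta$, observe that the volume preserving class of the pair depends only on the discriminant sextic, and finish with a few substitutions and Tsen's theorem.
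\end{abstract}

\section{Introduction}

\subsection{Log Calabi--Yau pairs}

A \emph{log Calabi--Yau pair} $(X,\Delta_X)$ consists of a normal proper complex variety and a reduced divisor, such that the pair is log canonical and $K_X+\Delta_X\sim0$. It carries a rational volume form with divisor $-\Delta_X$, unique up to a scalar. A birational map between two such pairs is \emph{volume preserving} if it identifies their forms up to a scalar.

\paragraph{The coregularity and toric models.}
The \emph{coregularity} $\coreg(X,\Delta_X)$ is the least dimension of a log canonical centre on a dlt modification. Pairs of coregularity zero are called \emph{maximal}. A pair \emph{has a toric model} if there is a volume preserving map from it to a toric variety with its toric boundary. Such a pair is maximal. The converse fails for general 3-folds, but it holds on $\PP^3$.

\subsection{Main result}

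Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Ducat {\cite[Theorem 1.2]{ducat}}]\label{thm!main}
Let $(\PP^3,\Delta)$ be a log Calabi--Yau pair of coregularity at most one. Then there are a plane cubic $E\subset\PP^2$ and a volume preserving map
\[ (\PP^3,\Delta)\dashrightarrow(\PP^1\times\PP^2,\Delta'),\qquad \Delta'=(\{0\}\times\PP^2)+(\PP^1\times E)+(\{\infty\}\times\PP^2), \]
with the following properties.
\begin{enumerate}
\item $E$ is smooth if and only if $\coreg(\PP^3,\Delta)=1$.
\item If $\coreg(\PP^3,\Delta)=0$ then $E$ is the coordinate triangle, so that $(\PP^3,\Delta)$ has a toric model.
\end{enumerate}
\end{thm}

\paragraph{Outline of the proof.}
We work with the form $dx\wedge dy\wedge dz/f$, where $f$ is an affine equation of $\Delta$, and we make two observations.
\begin{itemize}
\item If $f$ is quadratic in one variable, then the form is determined birationally by the discriminant of $f$ (Lemma~\ref{lem!disc}).
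\item If $f$ is jointly quadratic in two variables, then Tsen's theorem lets us discard the terms of lower degree and split off a factor $dz/z$ (Lemma~\ref{lem!conic}).
\end{itemize}
The first applies at any singular point of $\Delta$, whether or not $\Delta$ is normal or irreducible, and replaces $\Delta$ by a plane sextic. The hypothesis on the coregularity forces this sextic to have a multiple component, a point of multiplicity at least four, or two infinitely near triple points. This puts $f$ in one of the families of Figure~\ref{fig!flow}. Five short steps, two of which use the second observation, then lead to the family (F.6), which is the normal form in the theorem.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=2.6,yscale=1.3]
\node (a) at (0,1) {(F.1)};
\node (b) at (1,1) {(F.2)};
\node (c) at (2,1) {(F.3)};
\node (d) at (0,0) {(F.4)};
\node (e) at (1,0) {(F.5)};
\node (f) at (2,0) {(F.6)};
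\draw[->] (a) to node[above] {\small (i)} (b);
\draw[->] (b) to node[above] {\small (ii)} (c);
\draw[->] (c) to node[right] {\small (iii)} (f);
\draw[->] (d) to node[above] {\small (iv)} (e);
\draw[->] (e) to node[above] {\small (v)} (f);
\end{tikzpicture}
\caption{The six families of \S\ref{sec!sextics} and the five steps of \S\ref{sec!steps}.}
\label{fig!flow}
\end{figure}

\subsection{The two-dimensional case}

The analogous statement on $\PP^2$ takes one substitution. It shows the style of the argument, and we need it at the end.

\begin{eg}\label{eg!P2}
Let $E\subset\PP^2_{s,x,y}$ be a singular cubic with $(\PP^2,E)$ log canonical, so that $E$ is reduced and has only nodes. Choose coordinates in which $s=y=0$ is a node with tangent cone $sy=0$. In the chart $s=1$ the equation of $E$ is $xy+b(y)$ for a polynomial $b$. The substitution $x\mapsto x-b(y)/y$ turns
\[ \frac{dx\wedge dy}{xy+b(y)}\qquad\text{into}\qquad\frac{dx\wedge dy}{xy}. \]
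Hence $(\PP^2,E)$ is volume preserving equivalent to $(\PP^2,\VV(sxy))$.
\end{eg}

\subsection{Relationship to other work}

\subsubsection{The original proof}

The only earlier proof of Theorem~\ref{thm!main} that we know is in \cite{ducat}. It uses the list of semi-log canonical surface singularities and the classification of singular quartics (due to Noether, Shah, Umezu, Urabe, Wall and others) to sort the pairs into eleven families. It then links these by ten maps, which include Cremona transformations of bidegrees $(2,2)$, $(3,2)$ and $(3,3)$. We need neither classification, and we never have to resolve a birational map of 3-folds.

Two ideas from \cite{ducat} are retained. One is to simplify an equation that is linear in some variable by translating that variable \cite[\S5.1]{ducat}. The other is to raise the degree of a del Pezzo surface in the boundary by contracting a line. For smooth surfaces, our steps (i) and (ii) are Ducat's maps $\varphi_3$ and $\varphi_4$ \cite[\S5.2]{ducat}, rewritten in terms of discriminants.

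\subsubsection{Double planes and conic bundles}

The study of rational quartics as double planes is classical; see Noether \cite{noether}. The general members of (F.1), (F.2) and (F.5) are the familiar rational double planes attached to the Bertini, Geiser and de Jonqui\`eres involutions. Araujo, Corti \& Massarenti \cite{acm} use projection from an $A_1$ or $A_2$ point to study pairs $(\PP^3,\Delta)$ of coregularity two, and several equivalences between the models in their Table~1 are instances of Lemma~\ref{lem!disc}. Double covers also appear in the work of Moraga \& Oda \cite{mo}, who build on the classification of quartics to decide when $(\PP^3,\Delta)$ is of cluster type. That property is stronger than having a toric model, and we do not address it.

Lemma~\ref{lem!conic} is the classical proof that a conic bundle over a line is rational, carried out while keeping track of a volume form. For conic fibrations of log Calabi--Yau pairs in general, see Moraga \cite{moraga}.

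\subsection{Notation}

The symbols $a_i,b_i,p_i$ stand for polynomials in $y$ of degree at most $i$. The homogenising variable is always $s$, and we also regard $a_i,b_i,p_i$ as forms of degree $i$ in $s,y$. Variables that are not mentioned in a substitution are left fixed.

\section{Log Calabi--Yau pairs}

\subsection{Volume preserving maps}

For nonzero $f\in\CC(x,y,z)$, put $\omega(f)=dx\wedge dy\wedge dz/f$.

\begin{defn}
We call $f$ and $g$ \emph{equivalent}, and write $f\approx g$, if some birational self-map of $\Aa^3$ pulls $\omega(f)$ back to a constant multiple of $\omega(g)$. We call $f$ \emph{log canonical} if $\omega(f)$ has at most simple poles on every normal variety birational to $\Aa^3$.
\end{defn}

Equivalence preserves log canonicity. For any birational substitution $\varphi$ and any $\lambda\in\CC^\times$ we have
\begin{equation}\label{eq!rule}
f\;\approx\;\lambda\,\frac{f\circ\varphi}{\Jac\varphi},
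\end{equation}
where $\Jac\varphi$ is the Jacobian determinant. All of our calculations are applications of this rule.

Suppose that $X$ is a normal compactification of $\Aa^3$ and that $\Delta_X=-\operatorname{div}\omega(f)$ is effective. The discrepancy of a divisor over $(X,\Delta_X)$ is the order of $\omega(f)$ along it. Thus $(X,\Delta_X)$ is a log Calabi--Yau pair exactly when $f$ is log canonical, and $\approx$ corresponds to volume preserving (equivalently, crepant birational) equivalence of pairs; cf.\ \cite[Remark 1.7]{ck}. This applies when $X$ is $\PP^3$, $\PP(1,1,1,3)$ or $\PP^1\times\PP^2$, and $f$ is the equation of an anticanonical divisor in a standard chart $\Aa^3$.

\subsection{Standard facts}\label{sec!facts}

We use the following results.
\begin{enumerate}
\item[(a)] The coregularity is invariant under volume preserving maps. Indeed, it is determined by the dimension of the dual complex of a dlt modification, and proper crepant birational dlt pairs have homeomorphic dual complexes \cite[Proposition 11]{dfkx}.
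\item[(b)] If $S$ is a surface with Du Val singularities in a smooth 3-fold $X$, then $(X,S)$ is plt. This is inversion of adjunction \cite[Theorem 5.50]{km}.
\item[(c)] Suppose that a reduced curve on a smooth surface has no point of multiplicity greater than three, and that, on blowing up any triple point, its strict transform has no triple point on the exceptional curve. Then a double cover branched along the curve has only Du Val singularities \cite[\S II.8, \S III.7]{bhpv}.
\item[(d)] A quadratic form in three variables over $\CC(y)$ has a nontrivial zero. This is a case of Tsen's theorem \cite[Theorem 6.2.8]{gs}.
\item[(e)] A smooth del Pezzo surface of degree one contains a $(-1)$-curve. Every quartic form on $\PP^2$ restricts to a square (possibly zero) on some line. Every cubic form on $\PP^3$ vanishes on some line.
\end{enumerate}
For smooth curves and surfaces, (e) follows from the classical counts of 240 exceptional curves, 28 bitangents and 27 lines \cite[Chapters 6, 8, 9]{dolgachev}. The last two statements pass to arbitrary forms, because each condition on the pair (form, line) is closed and the variety of lines is projective.

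\section{Equations of low degree}

\subsection{Equations quadratic in one variable}

For $f=az^2+2bz+c$ with $a,b,c\in\CC(x,y)$, write $\disc_zf=b^2-ac$. We allow $a=0$.

\begin{lem}\label{lem!disc}
If $f=az^2+2bz+c$ is nonzero, then $f\approx z^2-\disc_zf$.
\end{lem}

\begin{proof}
If $a\neq0$, apply \eqref{eq!rule} to $z\mapsto(z-b)/a$. If $a=0$, choose $\lambda\in\CC$ with $2b\lambda+c\neq0$. Then $z\mapsto\lambda+1/z$ gives $f\approx(2b\lambda+c)z^2+2bz$, which has the same discriminant and falls under the first case.
\end{proof}

\subsection{Equations quadratic in two variables}

\begin{lem}\label{lem!conic}
Let $k=\CC(y)$ and let $f\in k[x,z]$ be log canonical of total degree at most two in $x,z$. If $q(x,z)$ is its homogeneous part of degree two, then $f\approx z\,q(x,1)$.
\end{lem}

\begin{proof}
We may act on $(x,z)$ by $\mathrm{SL}_2(k)$ and by translations in $k^2$, since these substitutions have Jacobian $1$.

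The quadratic form $q$ is nondegenerate. Otherwise we could arrange that $f=ax^2+bx+cz+d$ with $a,b,c,d\in k$. The substitution $(x,z)\mapsto(1/x,z/x^2)$, with Jacobian $-x^{-4}$, would then give $f\approx x^2(a+bx+cz+dx^2)$. The corresponding form has a multiple pole along $x=0$, which is excluded.

Next, $f$ has a zero in $k^2$. Indeed, after a translation we have $f=q+c$ with $c\in k$, and $q(x,z)+cw^2$ has a nontrivial zero by \S\ref{sec!facts}(d). If $w\neq0$ there, we are done. If $w=0$, then $q$ is isotropic. It is then a product of two independent linear forms over $k$, so it takes the value $-c$.

Translate this zero to the origin, so that $f=q+l$ with $l$ a linear form, possibly zero. Translations do not change $q$. Now $x\mapsto xz$ gives $f\approx z\,q(x,1)+l(x,1)$, and $z\mapsto z-l(x,1)/q(x,1)$ removes the second term.
\end{proof}

\section{A rough classification of plane sextics}\label{sec!sextics}

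We consider the log canonical polynomials of the following six shapes.
\begin{description}
\item[(F.1)] $z^2-(a_0x^3+a_2x^2+a_4x+a_6)$, with $a_0\neq0$.
\item[(F.2)] $z^2-Q(x,y)$, with $\deg Q\leq4$.
\item[(F.3)] Any polynomial in $x,y,z$ of degree at most $3$.
\item[(F.4)] $z^2-(x-y^2)^2(a_0x^2+a_1x+a_2)$.
\item[(F.5)] $z^2-(a_4x^2+a_5x+a_6)$.
\item[(F.6)] $z\,G(x,y)$, with $\deg G\leq3$.
\end{description}

\begin{prop}\label{prop!sextics}
Let $(\PP^3,\Delta)$ be a log Calabi--Yau pair of coregularity at most one. Then an affine equation $f$ of $\Delta$ is equivalent to a member of one of these families.
\end{prop}

\begin{proof}
The quartic $\Delta$ is singular, since otherwise the coregularity would be two. Choose coordinates $(s:x:y:z)$ with a singular point at $(0:0:0:1)$. Then $\Delta=\VV(Az^2+2Bz+C)$ for forms $A,B,C$ in $s,x,y$ of degrees $2,3,4$. Let $D=B^2-AC$, a sextic form. By Lemma~\ref{lem!disc},
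\[ f\approx z^2-D(1,x,y), \]
and this holds for every choice of the linear coordinates $s,x,y$. We have $D\neq0$, because $z^2$ is not log canonical.

Thus $(\PP^3,\Delta)$ is volume preserving equivalent to $(\PP(1,1,1,3),S)$, where $S=\VV(z^2-D)$. The only singularity of $\PP(1,1,1,3)$ is a quotient singularity, and $S$ misses it. If $S$ had only Du Val singularities, this pair would be plt by \S\ref{sec!facts}(b). It would then have coregularity two, contrary to \S\ref{sec!facts}(a). By \S\ref{sec!facts}(c), the sextic $\VV(D)$ therefore has one of the following.

\emph{A multiple component.} Let $G$ be an irreducible form with $G^2\mid D$. If $\deg G=1$, take $G=s$ to obtain (F.2). If $\deg G=2$, take $G=sx-y^2$ to obtain (F.4). If $\deg G=3$, rescale so that $D=G^2=\disc_z(2Gz)$. Then Lemma~\ref{lem!disc} gives (F.6).

\emph{A point of multiplicity at least four.} Place it at $s=y=0$. Then $D$ has degree at most two in $x$, which gives (F.5).

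\emph{A triple point with a triple point on its first blowup.} Place the first at $s=y=0$ and the second in the direction of the line $s=0$. In the chart $x=1$, the blowup $s=s'y$ turns a monomial $x^iy^js^m$ of $D$ into the monomial $y^{j+m-3}s'^{\,m}$ of the strict transform. Hence $j+2m\geq6$. As $i+j+m=6$, this says that $2i+j\leq6$. We obtain (F.1), where $a_0\neq0$ because the first point has multiplicity exactly three.
\end{proof}

\section{Connecting the six families}\label{sec!steps}

For each arrow of Figure~\ref{fig!flow}, we show that every member $f$ of the first family is equivalent to a member of the second.

\subsection{Step (i), from (F.1) to (F.2)}

Homogenising $f$ gives a sextic surface $T\subset\PP(1,1,2,3)_{s,y,x,z}$. Since $a_0\neq0$, it avoids the two singular points of the ambient space and is smooth at its unique point with $s=y=0$. Note that a substitution $x\mapsto x+p_2$ preserves the shape (F.1).

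\paragraph{The singular case.}
A singular point of $T$ has $z=0$ and $(s,y)\neq(0,0)$. After some $x\mapsto x+p_2$ it also has $x=0$. Let $b_1\neq0$ be a linear form in $s,y$ vanishing at the point. Since $T$ is singular there, $a_4=b_1b_3$ and $a_6=b_1^2b_4$ for some $b_3,b_4$. Now set $s=1$. The substitution $(x,z)\mapsto(b_1x,b_1z)$ has Jacobian $b_1^2$ and gives
\[ f\approx z^2-(a_0b_1x^3+a_2x^2+b_3x+b_4), \]
which is in (F.2).

\paragraph{The smooth case.}
Here $T$ is a del Pezzo surface of degree one, with $-K_T=\sO_T(1)$. By \S\ref{sec!facts}(e) it contains a curve $\ell\cong\PP^1$ on which $\sO_T(1)$ has degree one. Every member of the pencil spanned by $s,y$ is irreducible of arithmetic genus one, so none contains $\ell$. Hence $s,y$ are homogeneous coordinates on $\ell$, and $x|_\ell=p_2$, $z|_\ell=p_3$ for some $p_2,p_3$. After $x\mapsto x+p_2$ we therefore have $a_6=p_3^2$. The polynomial
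\[ g=xz^2+2p_3z-(a_0x^2+a_2x+a_4) \]
is quadratic in $z$ and also in $x$, with
\[ \disc_zg=a_0x^3+a_2x^2+a_4x+p_3^2,\qquad \disc_xg=\tfrac14(z^2-a_2)^2+a_0(2p_3z-a_4). \]
Using Lemma~\ref{lem!disc} in each variable gives $f\approx g\approx x^2-\disc_xg$. Since $\disc_xg$ has degree at most four in $y,z$, exchanging $x$ and $z$ puts us in (F.2).

\subsection{Step (ii), from (F.2) to (F.3)}

Apply \S\ref{sec!facts}(e) to the quartic form $s^4Q(x/s,y/s)$. This gives $Q=P^2-LR$, where $L,P,R\in\CC[x,y]$ have degrees at most $1,2,3$ and $L\neq0$. By Lemma~\ref{lem!disc}, $f\approx Lz^2+2Pz+R$, which is in (F.3).

\subsection{Step (iii), from (F.3) to (F.6)}

By \S\ref{sec!facts}(e), the cubic form $s^3f(x/s,y/s,z/s)$ vanishes on a line. After an affine change of $x,y,z$, the line is $\VV(s,y)$ if it lies at infinity, and $\VV(y,z)$ if it does not.

In the first case every monomial of degree three in $f$ is divisible by $y$, and we put $g=f$. In the second case every monomial $x^iy^jz^m$ of $f$ has $j+m\geq1$. We put $g=f(x,yz,z)/z\approx f$, in which this monomial becomes $x^iy^jz^{j+m-1}$.

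In both cases $g$ is a polynomial of degree at most two in $x,z$ and of degree at most three in $x,y$. Lemma~\ref{lem!conic} gives $g\approx z\,q(x,1)$, where $q(x,1)\in\CC[x,y]$ has degree at most three. This is in (F.6).

\subsection{Step (iv), from (F.4) to (F.5)}

The substitution $(x,z)\mapsto(y^2+1/x,\;z/x^2)$ has Jacobian $-x^{-4}$ and gives
\[ f\approx z^2-\big((a_0y^4+a_1y^2+a_2)x^2+(2a_0y^2+a_1)x+a_0\big), \]
which is in (F.5).

\subsection{Step (v), from (F.5) to (F.6)}

Exchange $x$ and $z$ and apply Lemma~\ref{lem!conic} to get $f\approx z(x^2-a_4)$. Choose $\lambda\in\CC$ so that $\lambda^2$ is the coefficient of $y^4$ in $a_4$. Then $x\mapsto x+\lambda y^2$ gives
\[ f\approx z\big(x^2+2\lambda xy^2-(a_4-\lambda^2y^4)\big), \]
which is in (F.6).

\section{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm!main}]
By Proposition~\ref{prop!sextics} and \S\ref{sec!steps}, an affine equation of $\Delta$ is equivalent to a log canonical polynomial $zG(x,y)$ with $\deg G\leq3$. Let $E\subset\PP^2$ be the divisor of the cubic form $s^3G(x/s,y/s)$. On $\PP^1\times\PP^2$ the form
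\[ \omega(zG)=\frac{dz}{z}\wedge\frac{dx\wedge dy}{G} \]
has divisor $-\Delta'$, with $\Delta'$ as in the statement. So $(\PP^1\times\PP^2,\Delta')$ is a log Calabi--Yau pair, volume preserving equivalent to $(\PP^3,\Delta)$. In particular $(\PP^2,E)$ is log canonical. If $E$ is singular, we apply Example~\ref{eg!P2} to the second factor and replace $E$ by the coordinate triangle.

Now $\Delta'$ has simple normal crossings. Its smallest strata are the curves $\{0\}\times E$ and $\{\infty\}\times E$ if $E$ is smooth, and are points if $E$ is the triangle. By \S\ref{sec!facts}(a), $\coreg(\PP^3,\Delta)$ is $1$ in the first case and $0$ in the second. This proves (1) and (2).
\end{proof}

\begin{rmk}
We used $\PP^3$ only to produce an equation $Az^2+2Bz+C$ with sextic discriminant. Every anticanonical divisor on $\PP^1\times\PP^2$, $\PP(1,1,1,2)$ or $\PP(1,1,1,3)$ has such an equation, with $A,B,C$ of degrees $(3,3,3)$, $(1,3,5)$ or $(0,3,6)$ respectively. The same proof therefore gives Theorem~\ref{thm!main} with any of these three varieties in place of $\PP^3$.
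\end{rmk}

\end{document}
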